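\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Curvature, diameter, and complex cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\Res{\text{Res}}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

This paper finds the dimensions in which a question of Grove has a
negative answer even after extending scalars to $\C$. Gromov bounded
the Betti numbers of a closed Riemannian $n$-manifold with sectional
curvature $K\geq -1$ and diameter $\leq D$ \cite{Gromov}. Grove asked
whether the simply connected manifolds in this class have only finitely
many rational homotopy types \cite{Grove}. Fang and Rong showed that they
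need not, for $n\geq 22$ \cite{FR}. Totaro then found three families with
bounded diameter and infinitely many rational cohomology rings
\cite{Totaro}: in dimension 6 with $K\geq 0$, in dimension 7 with
$|K|\leq C$, and in dimension 9 with $0\leq K\leq C$.

Totaro's manifolds are told apart by arithmetic invariants, such as a
discriminant modulo squares. Each of his families has only finitely many
real cohomology rings (see the introduction to \cite{Dessai}). It is a
stronger conclusion to have infinitely many complex cohomology rings, and
as far as I know this has been reached only in higher dimensions. Dessai
gave nonnegatively curved examples in dimension 8 \cite{Dessai}. With an
upper curvature bound, the lowest dimension was 13, where Herrmann gave
homogeneous examples with $0\leq K\leq C$ \cite{Hhom}.

We obtain infinitely many complex cohomology rings in dimension 6, among
manifolds of almost nonnegative curvature (Theorem \ref{6}). We also
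obtain them in every dimension $n\geq 7$, among manifolds with
$|K|\leq 1$ and bounded diameter (Theorem \ref{7}). Both ranges are best
possible. Grove's question has a positive answer for $n\leq 5$
\cite{Totaro}, and for $n\leq 6$ two-sided curvature bounds and a diameter
bound allow only finitely many diffeomorphism types \cite{Tuschmann,
FRcircle}. Thus the complex version of Grove's question fails exactly for
$n\geq 6$, and its two-sided version fails exactly for $n\geq 7$.

Under the condition $0\leq K\leq C$, we lower Herrmann's dimension from 13
to 11 (Theorem \ref{11}). Totaro asked whether his dimension 9 can be
lowered. We show that neither 9 nor 11 can be lowered among rationally
elliptic manifolds, and we find all the dimensions which occur there:
$n=9$ and $n\geq 11$ for rational cohomology, $n=11$ and $n\geq 13$ for
complex cohomology (Corollary \ref{dims}). Bott's conjecture predicts that
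every simply connected closed manifold with $K\geq 0$ is rationally
elliptic, in which case these lists are complete without qualification.

Two things are not proved here. Our 6-manifolds have $K\geq-\epsilon$ for
every $\epsilon>0$, but I do not know whether they admit $K\geq 0$. And
the optimality of 9 and 11 among all nonnegatively curved manifolds
depends on Bott's conjecture. Section \ref{questions} returns to these
points.

Isomorphisms of cohomology rings are understood to be isomorphisms of
graded algebras. We write the characters of a torus $T$ additively and
identify them with the elements of $H^2(BT,\Z)$. For an element $A$ of a
Lie algebra acting on a manifold, $A^*$ denotes the corresponding vector
field.

\section{Complex cohomology rings of almost nonnegatively curved
6-manifolds}

Our first result is the following.

\begin{theorem}
\label{6}
There are simply connected closed $6$-manifolds $M_1,M_2,\ldots$ with
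pairwise non-isomorphic complex cohomology rings such that, for every $k$
and every $\epsilon>0$, $M_k$ has a Riemannian metric with
$K\geq-\epsilon$ and diameter $\leq 1$.
\end{theorem}

The invariant will be the $j$-invariant of the plane cubic curve
$\{\xi\in\P H^2(M_k,\C):\xi^3=0\}$. Herrmann observed that this curve can
vary among rationally elliptic 6-manifolds \cite{Hell}; the problem is to
control the curvature. Totaro's 6-manifolds are quotients of $(S^3)^3$ by
a 3-torus. We keep the torus, but replace $(S^3)^3$ by the sphere bundle
of an equivariant vector bundle over $S^3\times S^3$. The vector bundle is
defined as a kernel, in the manner of Kaneyama's equivariant bundles on
projective space \cite{Kaneyama}.

The following lemma is an equivariant case of a theorem of Fukaya and
Yamaguchi (\cite{FY}, Theorem 0.18). We include a proof.

\begin{lemma}
\label{bundle}
Let a compact Lie group $T$ act isometrically on a closed manifold $B$
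with $K\geq 0$, and let $E$ be a $T$-equivariant Hermitian vector bundle
of rank $2$ over $B$. For every $\eta>0$, the unit sphere bundle $S(E)$
has a $T$-invariant metric with $K\geq-\eta$ and diameter at most
$\text{\rm diam}(B)+1$.
\end{lemma}

{\bf Proof. }Let $F$ be the unitary frame bundle of $E$, and let $\theta$
be a $T$-invariant connection on $F$, with curvature $\Omega$. Give $F$
the metric $g_B+\delta^2|\theta|^2$, using the Hilbert-Schmidt norm on
$\mathfrak u(2)$. By O'Neill's formula \cite{ONeill}, the plane spanned by
orthonormal horizontal vectors $X,Y$ has curvature
$K_B(X,Y)-\frac34\delta^2|\Omega(X,Y)|^2$. Fix $\delta$ so small that this
is always $\geq-\eta/2$.

Give $S(E)=(F\times S^3(\rho))/U(2)$ the quotient metric, where
$S^3(\rho)$ is the round sphere of radius $\rho$. This metric is
$T$-invariant. If a unit vector $(\xi,\zeta)$ in $F\times S^3(\rho)$ is
orthogonal to the $U(2)$-orbit, then
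$$|\langle\xi,A^*\rangle|=|\langle\zeta,A^*\rangle|\leq\rho|A|
\qquad\text{for all }A\in\mathfrak u(2).$$
Hence the vertical part of $\xi$ has length at most $\rho/\delta$. So two
orthonormal such vectors span a plane of curvature at least
$$R_F(\xi_1,\xi_2,\xi_2,\xi_1)\geq-\eta/2-O(\rho).$$
Riemannian submersions do not decrease curvature, and so $K\geq-\eta$ on
$S(E)$ for small $\rho$. Finally, $S(E)\arrow B$ is a Riemannian
submersion whose fibers have diameter at most $\pi\rho$. \qed

\medskip
{\bf Proof of Theorem \ref{6}. }Write points of $S^3\times S^3\times
S^5\subset\C^2\times\C^2\times\C^3$ as $(u,v,w)$. For $k\geq 1$, let
$$P_k=\{(u,v,w): v_2^2\,w_1+u_1^k\,w_2+(u_2v_1)^k\,w_3=0\}.$$
The three coefficients never vanish together, since $v_2=u_1=0$ forces
$|u_2v_1|=1$. So the equation defines a complex vector bundle $E_k$ of
rank 2 over $S^3\times S^3$, and $P_k=S(E_k)$.

Let $T=(S^1)^3$, with basic characters $x,y,z$, and put $t=x+y+z$. Let $T$
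act on the coordinates with the following weights:
$$\begin{array}{ccccccc}
u_1&u_2&v_1&v_2&w_1&w_2&w_3\\
x&y&x-y&z&t+kx-2z&t&t.
\end{array}$$
All three terms of the equation have weight $t+kx$. Thus $E_k$ is an
equivariant bundle, and $T$ acts on $P_k$.

This action is free. Suppose that $g\in T$ fixes $(u,v,w)\in P_k$; we must
show that $x$, $y$ and $z$ are trivial on $g$. Since $u\neq0$, one of
$x,y$ is trivial on $g$.
\begin{itemize}
\item If $v_2\neq0$, then $z$ is trivial on $g$. The equation shows that
$(w_2,w_3)\neq(0,0)$, so $t$ is trivial on $g$. Hence so are both $x$
and $y$.
\item If $v_2=0$, then $v_1\neq0$, so $x-y$ is trivial on $g$. Hence so
are both $x$ and $y$. Then $g$ acts on $w$ through the characters
$(-z,z,z)$, and so $z$ is trivial on $g$.
\end{itemize}

Thus $M_k=P_k/T$ is a closed 6-manifold. It is simply connected because
$P_k$ is. By Lemma \ref{bundle} and O'Neill's formula, $M_k$ has metrics
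with $K\geq-\eta$ and diameter $\leq\sqrt2\,\pi+1$ for every $\eta>0$.
Rescaling gives the metrics in the theorem.

We now compute the cohomology ring. Up to homotopy, $M_k$ is the top of a
tower of three $S^3$-bundles over $BT$. The first two have Euler classes
$xy$ and $(x-y)z$. The third has as its Euler class the equivariant Chern
class $c_2(E_k)$. Since $E_k$ is the kernel of a surjection from a sum of
three line bundles to a line bundle, its total Chern class is
$$\frac{(1+t)^2(1+t+kx-2z)}{1+t+kx}
=(1+t)^2\big(1-2z+2z(t+kx)+\cdots\big).$$
Therefore
$$c_2(E_k)=t^2-2tz+2kxz=(x+y)^2-z^2+2kxz.$$
If $xy=(x-y)z=0$, then at most one of $x,y,z$ is nonzero. It follows that
the three Euler classes have no common zero in $\C^3-\{0\}$, and so they
form a regular sequence. By the Gysin sequences, $H^*(M_k,\C)$ is the
quotient of $\C[x,y,z]$ by these three quadrics. In terms of $s=x-y$ and
$p=x+y$, we get
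$$H^*(M_k,\C)=\C[s,p,z]/(s^2-p^2,\ sz,\ z^2-p^2-kpz).$$

In degree 6, every multiple of $sz$ vanishes, and the relations give in
turn
$$p^2z=s^2z=0,\qquad s^3=sp^2=0,\qquad s^2p=pz^2=p^3,\qquad z^3=kp^3.$$
So $p^3$ spans $H^6(M_k,\C)$, and
$$(\alpha s+\beta p+\gamma z)^3
=(3\alpha^2\beta+\beta^3+3\beta\gamma^2+k\gamma^3)\,p^3.$$
The plane curve defined by this cubic form depends only on the complex
cohomology ring, up to projective equivalence. Set $\beta=1$,
$X=k\gamma+1$ and $Y=\sqrt{-3}\,k\alpha$. The curve becomes
$$Y^2=X^3-3X+k^2+2.$$
This is a smooth cubic, with
$$j=-\frac{6912}{k^2(k^2+4)}.$$
These numbers are distinct for $k=1,2,\ldots$, and so the rings
$H^*(M_k,\C)$ are pairwise non-isomorphic. \qed

\section{Complex cohomology rings with two-sided curvature bounds, from
dimension 7 on}

The manifolds $M_k$ have no common upper curvature bound at diameter 1, by
the finiteness theorem of \cite{Tuschmann, FRcircle}. One more dimension
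is enough.

\begin{theorem}
\label{7}
For every $n\geq7$ there is a number $D$ such that the simply connected
closed Riemannian $n$-manifolds with $|K|\leq1$ and diameter $\leq D$ have
infinitely many non-isomorphic complex cohomology rings.
\end{theorem}

Like Totaro's 7-manifolds, the examples are circle bundles over a fixed
base, distinguished by the cup product on $H^2$. We choose the base so
that this product encodes a linear system of quadrics with moduli. Put
$$l=x_1+x_2+x_3+x_4,\qquad m_k=x_2+x_3+kx_4,\qquad e_k=m_k(m_k+l),$$
and let $R_k$ be the span of $x_1^2,x_2^2,x_3^2,x_4^2$ and $e_k$.

\begin{lemma}
\label{quadrics}
The linear systems $R_k$, for $k\geq2$, are pairwise inequivalent under
$GL(4,\C)$. The systems $R_k+\C x_0^2$ in five variables are pairwise
inequivalent under $GL(5,\C)$.
\end{lemma}

{\bf Proof. }Let $e_{ij}$ be the coefficient of $x_ix_j$ in $e_k$. Then
$$e_{12}=e_{13}=1,\qquad e_{14}=k,\qquad e_{23}=4,\qquad
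e_{24}=e_{34}=3k+1,$$
and so
$$(e_{12}e_{34},\ e_{13}e_{24},\ e_{14}e_{23})=(3k+1,\ 3k+1,\ 4k).$$
Suppose that the square of a nonzero linear form $\sum a_ix_i$ lies in the
system. Then $2a_ia_j=\lambda e_{ij}$ for all $i<j$ and some $\lambda$. If
$\lambda\neq0$, the three products above are equal, which is false for
$k\geq2$. So $\lambda=0$, and the linear form is a multiple of one
variable.

An equivalence between two of the systems therefore permutes and rescales
the variables. It carries one form $e_k$ to a multiple of the other modulo
the squares $x_i^2$, so it permutes $x_1,\ldots,x_4$ among themselves, up
to scalars. Such a substitution changes the triple above by a permutation
and a common factor. Hence it preserves the ratio $4k/(3k+1)$, which
determines $k$. \qed

\medskip
{\bf Proof of Theorem \ref{7}. }Consider the graded algebra
$$A=\Q[x_1,\ldots,x_5]/(x_1^2,\ldots,x_4^2,\ x_5(x_5+l)),$$
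with the $x_i$ in degree 2. Let $U=A^2$, and let $y_k=x_5-m_k\in U$ for
$k\geq2$. Then $A/(y_k)=\Q[x_1,\ldots,x_4]/(R_k)$.

Multiplication by $y_k$ is injective from $U$ to $A^4$. Indeed, $A$ is
free over $A_0=\Q[x_1,\ldots,x_4]/(x_i^2)$ with basis $1,x_5$. For
$\lambda\in\Q$ and $a\in A_0^2$, we have
$$y_k(\lambda x_5+a)=x_5\big(a-\lambda(l+m_k)\big)-m_ka.$$
If this vanishes, then $a=\lambda(l+m_k)$ and $\lambda e_k=0$ in $A_0$. So
$\lambda=0$ and $a=0$.

Let $Z=(A^4)^*$ and $V=U\oplus Z$. Define a symmetric trilinear form on
$V$ by
$$\mu(u+\zeta,\ u'+\zeta',\ u''+\zeta'')
=\zeta(u'u'')+\zeta'(uu'')+\zeta''(uu').$$
By Wall \cite{Wall6}, every symmetric trilinear form on a lattice with
values in $6\Z$ is the cup product form on $H^2$ of a simply connected
closed smooth 6-manifold. So there is such a manifold $N$ with
$H^2(N,\Q)=V$ and with cup product form a nonzero multiple of $\mu$.

Identify $H^4(N,\Q)$ with $V^*=U^*\oplus A^4$ by means of $\mu$. The
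product $U\times U\arrow A^4$ is that of $A$, and we have $U\cdot Z\subset
U^*$ and $Z\cdot Z=0$. Multiplication by $y_k$ from $Z$ to $U^*$ is the
transpose of the injective map above, so it is onto. Therefore
\begin{equation}
\label{coker}
H^4(N,\Q)/y_kV=A^4/y_kU,
\end{equation}
and $Z\cdot V$ maps to zero in this quotient.

If $n=7$, let $B=N$. If $n\geq8$, let $N_0$ be $N$ minus an open ball, and
let $B=\partial(N_0\times D^{n-6})$. This is a closed $(n-1)$-manifold,
simply connected by van Kampen's theorem. The projection $B\arrow N_0$ has
a section, so it is injective on cohomology. It is also surjective on
$H^2$, because $H^3(N_0\times D^{n-6},B)\cong H_{n-3}(N_0)=0$. In all
cases, then, $H^2(B,\Q)=V$ and $H^4(N,\Q)\subset H^4(B,\Q)$, compatibly
with products.

Let $Y_k$ be the circle bundle over $B$ whose Euler class is a primitive
integral class on the line $\Q y_k$. It is a simply connected
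$n$-manifold. Fix a metric $g_B$, and choose a connection $\theta_k$ on
$Y_k$ with curvature form $\omega_k$. Give $Y_k$ the metric
$g_B+r_k^2\theta_k^2$, where $0<r_k\leq1$ and
$r_k\|\omega_k\|_{C^1}\leq1$. By O'Neill's formulas, its curvature tensor
in an orthonormal frame is a universal polynomial in the curvature of $B$,
$r_k\omega_k$ and $r_k\nabla\omega_k$. So the curvature is bounded
independently of $k$. The diameter is at most $\text{diam}(B)+\pi$. After
one rescaling we have $|K|\leq1$ for all $k$.

By the Gysin sequence, $H^2(Y_k,\Q)=(U/\Q y_k)\oplus Z$, and
$H^4(B,\Q)/y_kV$ injects into $H^4(Y_k,\Q)$. By (\ref{coker}), the
subspace $Z$ multiplies all of $H^2(Y_k)$ to zero, while on $U/\Q
y_k=\langle x_1,\ldots,x_4\rangle$ the quadratic relations are exactly
$R_k$.

Now pass to complex coefficients. Suppose that a linear form $a$ in
$x_1,\ldots,x_4$ satisfies $ax_i\in R_k$ for all $i$. All six coefficients
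$e_{ij}$ are nonzero, whereas $ax_i$ involves at most three mixed
monomials. So $a$ is a multiple of $x_i$ for every $i$, and hence $a=0$.
Thus $Z\otimes\C$ is exactly the radical of the product on $H^2(Y_k,\C)$.
Dividing by the radical, we recover $R_k$ up to $GL(4,\C)$ from the ring
$H^*(Y_k,\C)$. Lemma \ref{quadrics} completes the proof. \qed

\section{Nonnegatively curved 11-manifolds with an upper curvature bound}

The same quadrics arise from biquotients.

\begin{theorem}
\label{11}
Let $n=11$ or $n\geq13$. For suitable $C$ and $D$, the simply connected
closed Riemannian $n$-manifolds with $0\leq K\leq C$ and diameter $\leq D$
have infinitely many non-isomorphic complex cohomology rings.
\end{theorem}

The cases $n=13$ and $n\geq15$ are due to Herrmann \cite{Hhom}. Totaro
remarked, without giving a dimension, that examples of this kind exist
somewhat above dimension 9. We use the method of his 9-dimensional
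construction.

\medskip
{\bf Proof. }Let $(S^1)^5$, with basic characters $x_1,\ldots,x_5$, act on
$(S^3)^5$ with weights $(x_i,x_i)$ on the $i$th factor for $i\leq4$, and
$(x_5,x_5+l)$ on the last. An element with a fixed point is killed by
$x_1,\ldots,x_4$, hence by $l$, hence by $x_5$. So the action is free. For
$k\geq2$, let $T_k\cong(S^1)^4$ be the kernel of $x_5-m_k$, and let
$Y_k=(S^3)^5/T_k$.

With the quotient of the standard metric, $Y_k$ is a simply connected
11-manifold with $K\geq0$ and diameter $\leq\sqrt5\,\pi$. The upper
curvature bound follows as in \cite{Eschenburg, Totaro}. For orthonormal
horizontal fields $X,X'$ and $\xi$ in the Lie algebra of $T_k$, we have
$\langle[X,X'],\xi^*\rangle=-2\langle\nabla_X\xi^*,X'\rangle$. So
O'Neill's formula gives
$$K\leq1+3\sup\,|\nabla\xi^*|^2/|\xi^*|^2.$$
Here we may take the supremum over all points of $(S^3)^5$ and all
$\xi\neq0$ in the Lie algebra of $(S^1)^5$. It is finite because the whole
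5-torus acts freely, and it does not depend on $k$.

Up to homotopy, $Y_k$ is a tower of five $S^3$-bundles over $BT_k$, with
Euler classes $x_1^2,\ldots,x_4^2$ and $e_k$. So $H^2(Y_k,\C)$ has basis
$x_1,\ldots,x_4$, and the kernel of $S^2H^2\arrow H^4$ is $R_k$. For
$Y_k\times S^{n-11}$, the kernel is $R_k+\C x_0^2$ if $n=13$, and $R_k$ if
$n>13$. In each case Lemma \ref{quadrics} applies. \qed

\section{Optimality of the dimensions 9 and 11 among elliptic manifolds}

A simply connected closed manifold is {\it elliptic} (rationally) if its
Sullivan minimal model has finitely many generators. Biquotients are
elliptic. The next result needs no sign condition on the curvature.

\begin{theorem}
\label{finite}
Fix $n$, $C$ and $D$, and consider the elliptic Riemannian $n$-manifolds
with $|K|\leq C$ and diameter $\leq D$.

(a) If $n\leq8$ or $n=10$, they have finitely many rational homotopy
types.

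(b) If $n=9$ or $n=12$, their minimal models fall into finitely many
isomorphism classes over $\C$.
\end{theorem}

\begin{corollary}
\label{dims}
There exist $C,D$ for which the elliptic $n$-manifolds with $0\leq K\leq
C$ and diameter $\leq D$ have infinitely many rational cohomology rings if
and only if $n=9$ or $n\geq11$. For complex cohomology rings, the
condition is $n=11$ or $n\geq13$.
\end{corollary}

The corollary follows from Theorems \ref{11} and \ref{finite}, together
with Totaro's 9-manifolds and their products with $S^3$. (His invariant
depends only on the kernel of $S^2H^2\arrow H^4$, which the factor $S^3$
does not change.)

Theorem \ref{finite} is not a purely topological statement. Herrmann
classified the elliptic 7-manifolds rationally and found infinitely many
types, although only finitely many over $\C$ \cite{Hell}. Likewise the
elliptic 9-manifolds $M_k\times S^3$ have infinitely many complex types.
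Herrmann's paper also covers many of the algebraic cases below in
dimensions 8 and 9. The geometry enters through the following form of the
structure theorem for collapse with bounded curvature.

\begin{theorem}[Fukaya \cite{Fukaya}; Cheeger, Fukaya, Gromov \cite{CFG}]
\label{collapse}
Let $Y_i$ be a sequence of simply connected closed Riemannian
$n$-manifolds with $|K|\leq C$ and diameter $\leq D$. Let $G=SO(n)$, and
let $F_i$ be the oriented frame bundle of $Y_i$. After passing to a
subsequence, there are a closed Riemannian $G$-manifold $X$, a torus $T$
(possibly trivial), $G$-equivariant principal $T$-bundles $f_i:F_i\arrow
X$, $(G\times T)$-invariant metrics on the $F_i$, and a constant $\kappa$,
such that
$$|\nabla df_i|\leq\kappa,\qquad |df_i(v)|\geq|v|/\kappa,\qquad
|A^*|\geq|A|/\kappa$$
for all $v$ orthogonal to the fibers of $f_i$ and all $A\in\mathfrak g$.
\end{theorem}

The fibration and the invariant metrics are constructed in sections 2--4
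of \cite{CFG}, after smoothing the metrics on $Y_i$. In general the fibers
are nilmanifolds. For simply connected $Y_i$ they are the orbits of a
torus, and this is the form of the theorem used by Petrunin and Tuschmann
\cite{PT}.

Recall that the resultant $\Res$ of $q$ quadratic forms in $q$ variables
is a primitive integer polynomial in their coefficients, irreducible over
$\C$. It vanishes exactly when the forms have a nontrivial common complex
zero.

\begin{lemma}
\label{resultant}
Let $Y_i$ be as in Theorem \ref{collapse}, with $n\geq3$. Suppose that the
minimal model of each $Y_i$ has $q$ generators of degree $2$, $r$
generators of degree $3$, and no others. Let $L_i\subset S^2H^2(Y_i,\Q)$
be spanned by the differentials of the generators, and suppose that $\dim
L_i=q$. Then, after passing to a subsequence:

(a) each $L_i$ has a basis in $S^2H^2(Y_i,\Z)$ whose resultant is a
nonzero integer, bounded independently of $i$;

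(b) for suitable identifications $H^2(Y_i,\R)\cong\R^q$, the spaces
$L_i\otimes\R$ converge to a $q$-dimensional space of quadrics with
nonzero resultant.
\end{lemma}

{\bf Proof. }Apply Theorem \ref{collapse}, and let $X_G$ be the Borel
construction of $X$. Up to homotopy, each $Y_i$ is a principal $T$-bundle
over the fixed space $X_G$, which is therefore simply connected. Put
$H=H^2(X_G,\Z)$. The characteristic classes of the bundle embed the
character group of $T$ as a subgroup $W_i\subset H$, and
$H^2(Y_i,\Z)=H/W_i$.

The homotopy groups of $X_G$ and $Y_i$ agree in degrees $\geq3$. So the
minimal model of $X_G$ is generated by $H\otimes\Q$ and by $r$ elements of
degree 3. We can take the differentials of the latter to be integral
quadrics $Q_1,\ldots,Q_r\in S^2H$. These generate the kernel of
$S^*(H\otimes\Q)\arrow H^*(X_G,\Q)$, and their images modulo $W_i$ span
$L_i$.

For $p\in X$, let $J_p$ be the kernel of the restriction $H\arrow
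H^2(BG_p,\Z)$, where $G_p$ is the stabilizer of $p$. Since $G$ acts freely
on $F_i$, the group $G_p$ acts on the fiber $f_i^{-1}(p)$ through an
injective homomorphism $\rho_i:G_p\arrow T$. So every character of $G_p$
comes from a character of $T$. Since $H^2(BG_p,\Z)$ is the character group
of $G_p$, this means that
\begin{equation}
\label{span}
W_i+J_p=H.
\end{equation}

Cover $X$ by invariant tubular neighborhoods of the orbits of points
$p_1,\ldots,p_s$. The classes in $J_{p_j}$ vanish on the Borel
construction of the $j$th neighborhood. Hence the product $J_{p_1}\cdots
J_{p_s}$ maps to zero in $H^*(X_G,\Z)$. So there is a positive integer
$\nu$, independent of $i$, with
\begin{equation}
\label{ideal}
\nu\cdot J_{p_1}\cdots J_{p_s}\subset(Q_1,\ldots,Q_r)\quad\text{in }S^*H.
\end{equation}

To prove (a), let $h_1,\ldots,h_q$ be a basis of the lattice spanned by
the $Q_j$ in $S^2(H/W_i)$. By (\ref{span}) and (\ref{ideal}), the cokernel
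of
$$(h_1,\ldots,h_q):S^{s-2}(H/W_i)^{\oplus q}\arrow S^s(H/W_i)$$
is killed by $\nu$. So the greatest common divisor of the maximal minors
of this map divides $\nu^b$, where $b$ is the rank of the target. Regarded
as a polynomial in the coefficients of the $h_j$, each maximal minor
vanishes whenever the $h_j$ have a nontrivial common zero. Hence it is
divisible by the resultant. It follows that $\Res(h_1,\ldots,h_q)$ divides
$\nu^b$.

To prove (b), pass to a subsequence so that $W_i\otimes\R$ converges to a
subspace $W$ of $H\otimes\R$. We claim that (\ref{span}) persists in the
limit, that is, $W$ maps onto $H^2(BG_p,\R)=\mathfrak g_p^*$ for every
$p$.

The first two inequalities in Theorem \ref{collapse} give uniform bounds
for the second fundamental forms of the fibers of $f_i$, and for the
vertical part of the bracket of two horizontal unit fields. For $\xi$ in
the Lie algebra $\mathfrak t$ of $T$, let $|\xi|_i$ be the length of
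$\xi^*$ along one chosen fiber of $f_i$. The logarithmic derivative of
$|\xi^*|$ along horizontal curves is bounded by the second fundamental
form. Any two fibers are joined by a horizontal curve of length at most
$\kappa\cdot\text{diam}(X)$. So $|\xi^*|$ is uniformly comparable to
$|\xi|_i$ on all of $F_i$. This has two consequences.

First, the connection given by the horizontal spaces has uniformly bounded
curvature with respect to $|\cdot|_i$. So if $\lambda_i\in\mathfrak t^*$
is bounded in the dual norms, the corresponding classes $w_i\in
W_i\otimes\R$ restrict to a bounded sequence in $H^2(X,\R)$, by Chern-Weil
theory. The restriction $H\otimes\R\arrow H^2(X,\R)$ is injective, because
$BG$ is simply connected and $H^2(BG,\R)=0$. So the sequence $w_i$ is
itself bounded.

Second, for $A\in\mathfrak g_p$, the fields $A^*$ and $(d\rho_iA)^*$ agree
on $f_i^{-1}(p)$. The third inequality in Theorem \ref{collapse} then
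bounds $|d\rho_iA|_i/|A|$ uniformly from below. So any given element of
$\mathfrak g_p^*$ can be written as $\lambda_i\circ d\rho_i$ with
$\lambda_i$ bounded in the dual norms. A subsequential limit of the
corresponding classes $w_i$ lies in $W$ and restricts to the given
element. This proves the claim.

By the claim and (\ref{ideal}), the images of the $Q_j$ in
$S^2((H\otimes\R)/W)$ generate an ideal containing all forms of degree
$s$. So they have no nontrivial common zero, and their span $L$ has
dimension at least $q$. For large $i$, identify $(H\otimes\R)/(W_i\otimes
\R)$ with a fixed complement of $W$. The images of the $Q_j$ then
converge. Since $\dim L_i=q$, we conclude that $\dim L=q$ and that
$L_i\otimes\R$ converges to $L$. \qed

\medskip
{\bf Proof of Theorem \ref{finite}. }We use the following facts about an
elliptic $n$-manifold (\cite{FH}; \cite{FHT}, section 32). Let its minimal
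model have even generators of degrees $2a_1\geq\cdots\geq2a_q$ and odd
generators of degrees $2b_1-1\geq\cdots\geq2b_r-1\geq3$. Then $c:=r-q$ is
nonnegative, $b_i\geq2a_i$ for $i\leq q$, and
\begin{equation}
\label{dimension}
n=\sum_{i\leq q}2(b_i-a_i)+\sum_{j>q}(2b_j-1).
\end{equation}
The Euler characteristic is positive if $c=0$. Finally, discard from the
differentials of the odd generators all terms involving odd generators.
The resulting polynomials have no nontrivial common complex zero; we call
this the {\it ellipticity condition}.

If $c=0$, the Chern-Gauss-Bonnet formula bounds the volume from below, and
Cheeger's theorem \cite{Cheeger} leaves finitely many diffeomorphism
types. So assume $c\geq1$. By (\ref{dimension}), $c\equiv n\pmod2$,
$n\geq2q+3c$, and the degrees of the generators have only finitely many
possibilities. We may therefore fix these degrees. Recall that $n\leq10$
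or $n=12$.

If $q=0$, then $n$ is the sum of the degrees. A nonzero differential needs
at least three generators, one of them of degree $\geq5$. This forces
$n=11$ or $n\geq13$. So $d=0$.

If $q=1$, then $c\leq2$, so there are at most three odd generators $y_j$,
which we list by increasing degree. For degree reasons the even generator
$x$ is closed, and each $dy_j$ is a scalar multiple of a power of $x$,
except that $dy_3$ may also have a term $\lambda x^ay_1y_2$. If
$\lambda\neq0$, then $d^2=0$ forces $dy_1=dy_2=0$. In either case,
rescaling the $y_j$ makes every coefficient 0 or 1. So there are finitely
many models over $\Q$.

Now let $q\geq2$. Then $c\leq2$. If $b_{q+1}\geq3$, then $b_i-a_i\geq2$
for all $i\leq q$, which gives $n\geq13$. So $b_j=2$ for $j>q$, and
$\sum_{i\leq q}(b_i-a_i)=(n-3c)/2$. This sum is 2 for $n=7,10$ and is 3
for $n=9,12$; no other $n$ occurs. Apart from $c$ generators of degree 3,
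the degrees of the generators are therefore as follows:
$$\begin{array}{lll}
\text{(A)}&2,2,3,3&(n=7,10),\\
\text{(B)}&2,2,2,3,3,3&(n=9,12),\\
\text{(C)}&2,2,3,5&(n=9,12),\\
\text{(D)}&2,4,3,7&(n=9,12).
\end{array}$$
Let $V^3$ be the span of all the generators of degree 3. Put
$L=d(V^3)\subset S^2H^2$ and $V_0=\ker(d|V^3)$. The closed elements of
$\Lambda^2V^3$ are exactly those of $\Lambda^2V_0$. In cases (A) and (B),
the model is determined by $L$, and $\dim L\geq q$ by the ellipticity
condition.

{\it Case (A).} If $\dim L=3$ there is only one model. Suppose that
infinitely many rational types occur with $\dim L=2$, and apply Lemma
\ref{resultant} to a sequence of distinct types. The annihilator of $L_i$
is spanned by a binary quadratic form, namely the cross product of a basis
of $L_i$. Its determinant is minus the resultant of that basis. By part
(a) of the lemma, this determinant takes only finitely many values, all
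nonzero. But a nondegenerate binary form over $\Q$ is determined, up to
scalars and change of variables, by its determinant modulo squares. This
is a contradiction.

Part (a) of the theorem is now proved, and in the remaining cases we
classify the models over $\C$.

{\it Case (B).} If $\dim L$ is 4 or 5, the annihilator of $L$ is a pencil
of conics or a single conic. These have finitely many projective
equivalence classes. So let $\dim L=3$, and let $h=(h_1,h_2,h_3)$ be a
basis of $L$. As in \cite{Totaro}, consider the discriminant cubic
$$\Delta_h(\lambda)=\det\text{Hess}(\lambda_1h_1+\lambda_2h_2
+\lambda_3h_3).$$
By Wall's classification of nets of conics over $\C$ \cite{Wallnet}, only
finitely many classes of nets have $\Delta_h$ singular or zero, and at
most three classes have a given smooth discriminant curve.

Let $I_4$ and $I_6$ be the basic invariants of a ternary cubic, normalized
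to have integer coefficients. Then $I_4(\Delta_h)$, $I_6(\Delta_h)$ and
$\Res(h)$ are $(SL_3\times SL_3)$-invariants of $h$, of degrees 12, 18 and
12. So the two numbers
$$I_4(\Delta_h)/\Res(h),\qquad I_6(\Delta_h)^2/\Res(h)^3$$
depend only on the complex equivalence class of $L$. They determine
whether $\Delta_h$ is smooth and, if it is, its $j$-invariant. So each
pair of values belongs to only finitely many classes.

Suppose that infinitely many classes occur, and apply Lemma
\ref{resultant} to a sequence of distinct classes. By part (a), the two
numbers are rational with bounded denominators. By part (b), they
converge. So they are eventually constant, which is a contradiction.

{\it Case (C).} Let $x_1,x_2$ and $w$ be the generators of degrees 2 and
5. Then $dw=g+\omega$, where $g$ is a binary cubic and $\omega$ is a
closed element of $\Lambda^2V^3$. Changing $w$ alters $g$ by an arbitrary
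element of $L\cdot H^2$. By the ellipticity condition, $L$ and $g$ have no
nontrivial common zero. So we can bring $(L,g)$ to one of the forms
\begin{gather*}
(\langle x_1x_2\rangle,\ x_1^3+x_2^3),\qquad
(\langle x_1^2\rangle,\ x_2^3),\qquad
(\langle x_1^2,x_1x_2\rangle,\ x_2^3),\\
(\langle x_1^2,x_2^2\rangle,\ 0),\qquad (S^2H^2,\ 0).
\end{gather*}
Since $L\neq0$, we have $\dim V_0\leq c\leq2$. So $\omega$ is either zero
or the product of the elements of a basis of $V_0$. There are finitely
many models.

{\it Case (D).} Let $x,u,w$ be the generators of degrees 2, 4, 7. By the
ellipticity condition, some $y\in V^3$ has $dy=x^2$, and after rescaling
$w$ we have
$$du=x\eta,\qquad dw=u^2+\beta ux^2+\gamma x^4+x\omega,$$
with $\eta\in V^3$ and $\omega\in\Lambda^2V^3$. The only term of $d^2w$
involving $u$ is $2ux\eta$, so $\eta=0$. It follows that $\omega$ is
closed. Subtracting $(\beta u+\gamma x^2)y$ from $w$ removes $\beta$ and
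$\gamma$. Since $\dim V_0=c\leq2$, the form $\omega$ is normalized as in
case (C). Again there are finitely many models. \qed

\section{Two remaining questions}
\label{questions}

Dessai left open whether nonnegatively curved 6-manifolds can have
infinitely many real or complex cohomology rings \cite{Dessai}. Theorem
\ref{6} settles the almost nonnegatively curved version of this problem,
and it supplies explicit test cases for the original one.

\medskip
{\bf Question 1. }Do infinitely many of the manifolds $M_k$ admit metrics
with $K\geq0$?

\medskip
A positive answer would settle Dessai's problem. On the other hand, any
$M_k$ with no such metric would separate almost nonnegative from
nonnegative curvature among simply connected 6-manifolds.

\medskip
{\bf Question 2. }Do the simply connected closed manifolds of dimension 7
or 8 with $0\leq K\leq C$ and diameter $\leq D$ have only finitely many
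rational homotopy types?

\medskip
By Theorem \ref{finite}, all but finitely many of these types would have
to be non-elliptic if the answer were no. So any improvement of Totaro's
dimension 9 would disprove Bott's conjecture.

\end{document}
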